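\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathbb{R}/\mathbb{Z}}
\newcommand{\mode}{\mathbin{\mathrm{mod}^*}}

\title[Restriction in the primes from the large sieve]
{Restriction in the primes, straight from the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of O.~Ramar\'e's upper bound for
  $\sum_{x\in\X}|\sum_{p\le N}u_pe(xp)|^2$, where $\X\subset\T$ is an
  arbitrary well spaced set. We translate the points of $\X$ by Farey
  fractions and observe that forbidding one prime for each pair of
  points keeps all the translates apart. The classical large sieve
  inequality then applies, and no enveloping sieve is needed. The
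  proof covers primes in any interval and lowers the constant.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statements}

\subsubsection*{Some earlier work}
J.~Bourgain proved in \cite{Bourgain} that, for each $\ell>2$,
\begin{equation*}
  \int_0^1\biggl|\sum_{p\le N}u_pe(p\alpha)\biggr|^\ell d\alpha
  \ll_\ell\frac1N\biggl(\frac{N}{\log N}\sum_{p\le N}|u_p|^2\biggr)^{\ell/2}.
\end{equation*}
B.~Green gave a second proof in \cite{Green}, and B.~Green \& T.~Tao a
third one in \cite{GT}, based on an enveloping sieve. In
\cite[Theorem~1.1]{Notes}, O.~Ramar\'e found an $L^2$-inequality that
implies this estimate and describes how it degenerates as $\ell\to2$.
This is Theorem~\ref{main} below, which he proved with the constant
$280$ for $N\ge1000$. He later reached the constant $19$ for
$N\ge10^4$ in \cite{Cusps}, and T.~Bera \& G.K.~Viswanadham treated
general sifted sets in \cite{BV}. These last three papers all rest on
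the Fourier expansion of an enveloping sieve.

\subsubsection*{The main inequality}
Throughout, $N\ge2$ is real, $I$ is a set of at most $N$ consecutive
integers (for instance the positive integers up to $N$), and
\begin{equation*}
  S(x)=\sum_{p\in I}u_pe(xp)
\end{equation*}
with arbitrary complex coefficients $u_p$. The set $\X\subset\T$ is
non-empty and \emph{$\delta$-well spaced}: any two of its points are at
distance at least $\delta>0$.

\begin{thm}\label{main}
  We have
  \begin{equation*}
    \sum_{x\in\X}|S(x)|^2
    \le100\,\frac{N+\delta^{-1}}{\log N}\log(2|\X|)\sum_{p\in I}|u_p|^2.
  \end{equation*}
\end{thm}
\noindent
This contains Theorems~1.1 and~10.5 of \cite{Notes}. The proof occupies
Sections~\ref{aux} to~\ref{basic}, and the only result it quotes is the
classical large sieve inequality, which \cite{Notes} also uses. We do
without the Selberg weights, the computation and estimation of their
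Fourier coefficients, the Beurling--Selberg function, Poisson
summation, duality, explicit prime number estimates and machine
verifications.

\subsubsection*{The method and its sources}
The value $S(x)$ forces some $L^2$-mass onto the translates $x+a/q$.
This is H.L.~Montgomery's inequality from \cite{Mont68}, recalled in
\eqref{mont} below. When the translates of all the points of $\X$ are
well spaced, the large sieve bounds their total mass, and a logarithm
is saved. This plan is known for sets of a special shape. T.~Tao
applies it to the major arcs in \cite[Section~4]{Tao}, following an
idea of D.R.~Heath-Brown (see \cite{Helf1} for the attribution), and
H.A.~Helfgott \cite{Helf2} and P.~Srivastav \cite{Sri} apply it to
multiples of a given angle. Translates of large values by Farey
fractions are also studied in \cite{Cusps}.

Our contribution is Lemma~\ref{sep}, which makes the plan work for
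\emph{every} $\X$. A difference $x-x'$ is very close to at most one
fraction of small denominator. So all collisions between translates of
$x$ and of $x'$ are prevented by forbidding a single prime factor of
that denominator.

The uniqueness of this fraction is already used in the proof of
\cite[Theorem~5.1]{Notes}, from which we also take the treatment of
large sets and of small primes. Ramar\'e removes from his sieve all the
primes below some bound, and then shows that the off-diagonal terms are
small. We let $\X$ dictate which primes to remove, and no off-diagonal
term is left to estimate.

\subsubsection*{Two consequences}
The weighted dual inequality \cite[Theorem~5.1]{Notes} looks stronger
than Theorem~\ref{main}, but it follows from it.

\begin{cor}\label{dual}
  For any non-zero function $f:\X\to\mathbb{C}$, we have
  \begin{equation*}
    \sum_{p\in I}\biggl|\sum_{x\in\X}f(x)e(xp)\biggr|^2
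    \le200\,\frac{N+\delta^{-1}}{\log N}\|f\|_2^2
    \log\bigl(2\|f\|_1^2/\|f\|_2^2\bigr).
  \end{equation*}
\end{cor}

\begin{cor}\label{moments}
  Let $\rho N/\log N$ be the number of primes in $I$. For $h>0$, we have
  \begin{equation*}
    \sum_{x\in\X}|S(x)|^{2+h}
    \le\Bigl(1200\rho^{h/2}+\frac{400}{h}\Bigr)
    \biggl(\frac{N+\delta^{-1}}{\log N}\sum_{p\in I}|u_p|^2\biggr)^{1+h/2}.
  \end{equation*}
\end{cor}
\noindent
For the primes up to $N$, we have $\rho\le1+3/(2\log N)$ by
\cite[Theorem~1]{RS}, and we recover \cite[Theorem~1.2]{Notes}.

\subsubsection*{How much does simplicity cost in the constant?}
If we allow ourselves an explicit form of Mertens' theorem, the same
argument improves on the constant $19$ of \cite{Cusps} and matches the
asymptotic constant obtained there.

\begin{thm}\label{sharper}
  In Theorem~\ref{main}, the constant $100$ may be replaced by $15$. It
  may be replaced by $4e^\gamma+o(1)$ when $N$ and $|\X|$ both tend to
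  infinity.
\end{thm}

\subsubsection*{Notation}
\begin{itemize}
\item We write $e(x)=\exp(2i\pi x)$, and $\|x\|$ is the distance from
  $x$ to $\mathbb{Z}$. The norms $\|f\|_1$ and $\|f\|_2$ refer to the
  counting measure on $\X$.
\item The letter $p$ stands for a prime, $\omega(D)$ counts the
  distinct prime factors of $D$, and $\mu$ and $\varphi$ are the
  functions of M\"obius and Euler.
\item In ``$a\mode q$'', the variable $a$ runs over the $\varphi(q)$
  classes prime to~$q$.
\item We set $R=|\X|$, as well as
  \begin{equation*}
    H(Q)=\sum_{1\le n\le Q}\frac1n,\qquad
    V(R)=\max_{D:\ \omega(D)<R}\frac{D}{\varphi(D)}.
  \end{equation*}
\end{itemize}

\section{Three classical lemmas}\label{aux}

We quote the large sieve inequality from \cite[Theorem~1]{MV} by
H.L.~Montgomery \& R.C.~Vaughan.

\begin{lem}\label{LS}
  If $\mathcal{Y}\subset\T$ is $\eta$-well spaced, then for any complex
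  numbers $v_n$,
  \begin{equation*}
    \sum_{y\in\mathcal{Y}}\biggl|\sum_{n\in I}v_ne(yn)\biggr|^2
    \le(N+\eta^{-1})\sum_{n\in I}|v_n|^2.
  \end{equation*}
\end{lem}

The second lemma goes back to J.H.~van Lint \& H.-E.~Richert
\cite{vLR}. The third is a crude Mertens bound, obtained from
Chebyshev's use of factorials and Rankin's trick.

\begin{lem}\label{G}
  For $Q\ge1$ and any positive integer $D$, we have
  \begin{equation*}
    \frac{D}{\varphi(D)}\sum_{\substack{q\le Q\\(q,D)=1}}
    \frac{\mu^2(q)}{\varphi(q)}\ge H(Q).
  \end{equation*}
\end{lem}

\begin{lem}\label{V}
  We have $V(R)\le3e\log(2R)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{G}]
  The factor $D/\varphi(D)$ is the sum of $1/d$ over the integers $d$
  all of whose prime factors divide $D$. For squarefree $q$, the term
  $1/\varphi(q)$ is the sum of $1/m$ over the integers $m$ having
  exactly the same prime factors as $q$. Every $n\le Q$ occurs among
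  the products $dm$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{V}]
  As $V(1)=1$, we may assume $R\ge2$. Let $\omega(D)<R$. When $p\le R$,
  set $k=\lfloor R/p\rfloor\ge1$. Then $p^k$ divides $R!$, and
  $R-1\le kp+p-2\le2k(p-1)$. When $p>R$, we use that
  $(\log t)/(t-1)$ decreases. Hence
  \begin{equation*}
    \sum_{p|D}\frac{\log p}{p-1}
    \le\frac{2\log R!}{R-1}+\omega(D)\frac{\log R}{R-1}\le 3\log R.
  \end{equation*}
  Put $L=3\log R$ and $F(s)=\prod_{p|D}(1-p^{-s})^{-1}$. For $s\ge1$,
  we have $-F'(s)/F(s)=\sum_{p|D}(\log p)/(p^s-1)\le L$, and therefore
  \begin{equation*}
    \frac{D}{\varphi(D)}=F(1)\le eF(1+1/L)\le e\,\zeta(1+1/L)
    \le e(1+L)\le3e\log(2R).\qedhere
  \end{equation*}
\end{proof}

\section{Keeping the translates apart}

\begin{lem}\label{sep}
  Let $Q\ge1$ and $\eta=\min(\delta,1/(2Q^4))$. There are positive
  integers $(D_x)_{x\in\X}$, with $\omega(D_x)<R$, such that the points
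  \begin{equation}\label{points}
    x+\frac aq\qquad\bigl(x\in\X,\quad q\le Q,\quad(q,D_x)=1,\quad a\mode q\bigr)
  \end{equation}
  are distinct and $\eta$-well spaced.
\end{lem}

\begin{proof}
  Let $\mathcal{F}\subset\T$ be the set of fractions with denominator
  at most $Q^2$. Two distinct elements of $\mathcal{F}$ are at least
  $Q^{-4}\ge2\eta$ apart. So, given $x\ne x'$ in $\X$, there is at most
  one $r\in\mathcal{F}$ with $\|x-x'-r\|<\eta$, and it is not $0$ since
  $\|x-x'\|\ge\delta\ge\eta$. Let $d(x,x')$ be the least prime factor
  of the reduced denominator of $r$ if $r$ exists, and let $d(x,x')=1$
  otherwise. Exchanging $x$ and $x'$ turns $r$ into $-r$, so
  $d(x,x')=d(x',x)$. We define
  \begin{equation*}
    D_x=\prod_{x'\in\X\setminus\{x\}}d(x,x'),
  \end{equation*}
  which has at most $R-1$ prime factors.

  Suppose that $x+a/q$ and $x'+a'/q'$ are taken from \eqref{points} and
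  are less than $\eta$ apart. Then $r=a'/q'-a/q$ lies in $\mathcal{F}$
  and $\|x-x'-r\|<\eta$. If $x\ne x'$, then $d(x,x')$ is a prime
  dividing $qq'$. This is impossible, since it divides both $D_x$ and
  $D_{x'}$. So $x=x'$. Now $\|r\|<\eta$ forces $r=0$, that is
  $a/q=a'/q'$.
\end{proof}

\section{The basic estimate. Proof of Theorem~\ref{main}}\label{basic}

\begin{thm}\label{key}
  For every $Q\ge1$, we have
  \begin{equation*}
    \sum_{x\in\X}|S(x)|^2
    \le\biggl(V(R)\frac{N+\delta^{-1}+2Q^4}{H(Q)}+RQ\biggr)
    \sum_{p\in I}|u_p|^2.
  \end{equation*}
\end{thm}

\begin{proof}
  Write $S=S_1+S_2$ and $\sum_{p\in I}|u_p|^2=U_1+U_2$, where the
  index~$1$ collects the primes $p>Q$ and the index~$2$ the others.

  When $q\le Q<p$, the sum $\sum_{a\mode q}e(ap/q)$ is the sum of the
  primitive $q$-th roots of unity, namely $\mu(q)$. Thus
  $\sum_{a\mode q}S_1(x+a/q)=\mu(q)S_1(x)$, and Cauchy's inequality
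  gives
  \begin{equation}\label{mont}
    \frac{\mu^2(q)}{\varphi(q)}|S_1(x)|^2
    \le\sum_{a\mode q}\Bigl|S_1\Bigl(x+\frac aq\Bigr)\Bigr|^2.
  \end{equation}
  Take the integers $D_x$ from Lemma~\ref{sep}. Sum \eqref{mont} over
  the $q\le Q$ prime to $D_x$, and then over $x\in\X$. We apply
  Lemma~\ref{G} on the left, and Lemma~\ref{LS} to the points
  \eqref{points} on the right. Since $\eta^{-1}\le\delta^{-1}+2Q^4$,
  this yields
  \begin{equation*}
    \sum_{x\in\X}|S_1(x)|^2\le A_1U_1,\qquad
    A_1=V(R)\frac{N+\delta^{-1}+2Q^4}{H(Q)}.
  \end{equation*}
  As $S_2$ has at most $Q$ terms, we also have
  $\sum_{x\in\X}|S_2(x)|^2\le A_2U_2$ with $A_2=RQ$. By the triangle
  inequality and Cauchy's inequality,
  \begin{equation*}
    \sum_{x\in\X}|S(x)|^2\le\bigl(\sqrt{A_1U_1}+\sqrt{A_2U_2}\bigr)^2
    \le(A_1+A_2)(U_1+U_2).\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
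  Set
  \begin{equation}\label{defK}
    K=\frac{N+\delta^{-1}}{\log N}\log(2R).
  \end{equation}
  If $R>N^{1/4}$, then $N+\delta^{-1}\le4K$ and Lemma~\ref{LS} is
  enough. Otherwise we take $Q=N^{1/4}$ in Theorem~\ref{key}. We have
  $H(Q)\ge\log Q=\frac14\log N$ and
  $N+\delta^{-1}+2Q^4\le3(N+\delta^{-1})$, so Lemma~\ref{V} gives
  $A_1\le36eK$. Moreover $A_2\le\sqrt N\le N/\log N\le2K$. Finally
  $36e+2<100$.
\end{proof}

\begin{remark}
  The sharp form of Lemma~\ref{LS} is only a convenience.
  P.X.~Gallagher's elementary argument in \cite{Gal} gives that lemma
  with $\pi N+\eta^{-1}$ in place of $N+\eta^{-1}$. The proof above
  then yields the constant $12e(\pi+2)+2<170$, which is still below
  $280$.
\end{remark}

\section{Weights and moments. Proof of Corollaries~\ref{dual}
  and~\ref{moments}}

In both proofs we apply Theorem~\ref{main} to the subsets of $\X$ on
which $|S|$ is largest. The second proof is the usual level set
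argument, as in \cite[Section~6]{Notes}.

\begin{proof}[Proof of Corollary~\ref{dual}]
  By duality, it is enough to bound $|\sum_xf(x)S(x)|^2$ when
  $\sum_p|u_p|^2\le1$. Let $s_1\ge\dots\ge s_R$ be the values of $|S|$
  on $\X$, and let $s_k=0$ for $k>R$. With
  $A=100(N+\delta^{-1})/\log N$, Theorem~\ref{main} gives
  \begin{equation*}
    \sigma_j:=s_1^2+\dots+s_j^2\le A\log(2j)\qquad(j\ge1).
  \end{equation*}
  Put $\kappa=\|f\|_1^2/\|f\|_2^2\ge1$, $m=\lfloor\kappa\rfloor$ and
  $t=s_{m+1}$. From $|S|\le t+\max(|S|-t,0)$, we get
  \begin{equation*}
    \Bigl|\sum_{x\in\X}f(x)S(x)\Bigr|
    \le t\|f\|_1+\|f\|_2\Bigl(\sum_{k\le m}(s_k-t)^2\Bigr)^{1/2}.
  \end{equation*}
  Since $(s_k-t)^2\le s_k^2-t^2$ for $k\le m$, the square of the
  right-hand side is at most
  \begin{equation*}
    2\|f\|_2^2\bigl(\kappa t^2+\sigma_m-mt^2\bigr)
    =2\|f\|_2^2\bigl((m+1-\kappa)\sigma_m+(\kappa-m)\sigma_{m+1}\bigr).
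  \end{equation*}
  By concavity of the logarithm, this is at most
  $2A\|f\|_2^2\log(2\kappa)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{moments}]
  By homogeneity we may assume that
  $(N+\delta^{-1})\sum_p|u_p|^2=\log N$. Cauchy's inequality then gives
  $|S(x)|^2\le\rho$. For $v>0$, let $T=T(v)$ be the sum of $|S(x)|^2$
  over the $x\in\X$ with $|S(x)|^2>v$. There are at most $T/v$ such
  points. If $T>0$, Theorem~\ref{main} and the bound
  $\log(T/200)\le T/200$ give
  \begin{equation*}
    T\le100\log(2T/v)\le100\log(400/v)+T/2.
  \end{equation*}
  As $\log400<6$, we have $T(v)\le1200+200\max(\log(1/v),0)$ in all
  cases. Therefore
  \begin{equation*}
    \sum_{x\in\X}|S(x)|^{2+h}
    =\frac h2\int_0^\rho T(v)v^{h/2-1}dv
    \le1200\rho^{h/2}+\frac{400}{h}.\qedhere
  \end{equation*}
\end{proof}

\section{Smaller constants. Proof of Theorem~\ref{sharper}}

\begin{lem}\label{Vbis}
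  We have $V(R)\le3\log(2R)$. Furthermore
  $V(R)\le(e^\gamma+o(1))\log R$ as $R\to\infty$.
\end{lem}

\begin{proof}
  J.B.~Rosser \& L.~Schoenfeld prove in \cite[(3.30)]{RS} that
  $\prod_{p\le y}p/(p-1)<e^\gamma(\log y+1/\log y)$ for $y>1$. When $y$
  is a positive integer and $\omega(D)<R$, the primes $p>y$ contribute
  to $D/\varphi(D)$ a factor at most
  \begin{equation}\label{tail}
    \prod_{y<n<y+R}\frac{n}{n-1}=1+\frac{R-1}{y}.
  \end{equation}
  The choice $y=\lceil R\log R\rceil$ proves the second claim. When
  $R\ge9$, the choice $y=2R$ gives
  \begin{equation*}
    V(R)\le\tfrac32e^\gamma\bigl(1+(\log18)^{-2}\bigr)\log(2R)\le3\log(2R).
  \end{equation*}
  When $R\le8$, we use \eqref{tail} with $y=1$ to get $V(R)\le R$. The
  inequality $R\le3\log(2R)$ holds at $R=1$ and at $R=8$, hence in
  between by concavity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharper}]
  We keep the notation $A_1$, $A_2$ and $K$ of Section~\ref{basic}.
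  When $R>N^{1/4}$, Lemma~\ref{LS} gives the constant $4$. When
  $N\le2^{15}$, it gives the constant $15$, by \eqref{defK}. So we
  assume that $R\le N^{1/4}$ and $N>2^{15}$.

  Take $Q=\frac12N^{1/4}>6$ in Theorem~\ref{key}. Then $2Q^4=N/8$ and,
  since $H(6)=2.45$,
  \begin{equation*}
    H(Q)\ge H(6)+\log(Q/7)\ge\tfrac14\log N-0.19\ge0.23\log N.
  \end{equation*}
  Lemma~\ref{Vbis} yields $A_1\le3\cdot\frac98K/0.23\le14.7K$, while
  \begin{equation*}
    A_2\le\sqrt N\le\frac{\log N}{\sqrt N\log2}K\le0.1K.
  \end{equation*}
  This proves the first claim. For the second, take
  $Q=(N/\log N)^{1/4}$. Then $2Q^4=o(N)$ and
  $H(Q)\ge(\frac14+o(1))\log N$, so that $A_1\le(4e^\gamma+o(1))K$ and
  $A_2=o(K)$.
\end{proof}

\end{document}
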